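\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ORD}{\mathrm{ORD}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem 1.3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The $n$-club characterization of indescribability]{A short proof of the $n$-club characterization of indescribability in $P_\kappa\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody \cite{Cody}, extending theorems of Sun and Hellsten, proved that if $\lambda^{<\kappa}=\lambda$ and $P_\kappa\lambda$ is $\Pi^1_n$-indescribable, then its $\Pi^1_n$-indescribable subsets are exactly those which meet every $n$-club. We give a short proof directly from the definitions. It needs no induction on $n$, no theory of ideals, no coding of syntax and no elementary chains, and it applies to every $\lambda\geq\kappa$.
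\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

Recall that a subset of an inaccessible cardinal $\kappa$ is first-order indescribable exactly when it meets every club. Sun \cite{Sun} found a corresponding test for $\Pi^1_1$-indescribability, in which clubs are replaced by \emph{$1$-clubs}, the stationary sets containing all of their inaccessible reflection points. Hellsten \cite{Hellsten} extended the test to $\Pi^1_n$-indescribability by means of $n$-clubs, and Cody \cite{Cody} carried it over to $P_\kappa\lambda$. The purpose of this article is to simplify the proof of Cody's theorem.

The relevant notion of indescribability is due to Baumgartner (see \cite{Carr} and \cite{Abe}). For a cardinal $\kappa$ and a set of ordinals $A$, put
\[V_0(\kappa,A)=A,\qquad V_{\alpha+1}(\kappa,A)=V_\alpha(\kappa,A)\cup P_\kappa(V_\alpha(\kappa,A)),\]
and take unions at limit stages. For $x\subseteq A$ write $\kappa_x=|x\cap\kappa|$.

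\begin{definition}\label{definition_indescribable}
Let $\kappa$ be regular and $|A|\geq\kappa$. A set $S\subseteq P_\kappa A$ is \emph{$\Pi^1_n$-indescribable in $P_\kappa A$} if, for all $R_1,\ldots,R_k\subseteq V_\kappa(\kappa,A)$, each $\Pi^1_n$ sentence true in $(V_\kappa(\kappa,A),\in,R_1,\ldots,R_k)$ is true in the substructure with universe $V_{\kappa_x}(\kappa_x,x)$ for some $x\in S$ with $x\cap\kappa=\kappa_x$.
\end{definition}

\begin{definition}[{\cite[Definition 5.1]{Cody}}]\label{definition_n_club}
Let $\kappa$ be inaccessible and $|A|\geq\kappa$. The \emph{$0$-clubs} in $P_\kappa A$ are the sets
\[C_f=\{x\in P_\kappa A: x\cap\kappa\neq\emptyset\text{ and }f[P_{\kappa_x}x]\subseteq P_{\kappa_x}x\},\]
where $f:P_\kappa A\to P_\kappa A$. For $n\geq1$, a set $C\subseteq P_\kappa A$ is \emph{$n$-club} if
\begin{enumerate}
\item $C$ is $\Pi^1_{n-1}$-indescribable in $P_\kappa A$, and
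\item $C$ contains each $x\in P_\kappa A$ for which $\kappa_x$ is inaccessible and $C\cap P_{\kappa_x}x$ is $\Pi^1_{n-1}$-indescribable in $P_{\kappa_x}x$.
\end{enumerate}
\end{definition}

When $A$ is a cardinal $\lambda$ with $\lambda^{<\kappa}=\lambda$, the following is \cite[Theorem 1.2]{Cody}.

\begin{theorem}\label{theorem_main}
Let $\kappa$ be regular and uncountable, let $A\supseteq\kappa$ be a set of ordinals, and let $n<\omega$. If $P_\kappa A$ is $\Pi^1_n$-indescribable, then $\kappa$ is inaccessible, and a set $S\subseteq P_\kappa A$ is $\Pi^1_n$-indescribable if and only if it meets every $n$-club.
\end{theorem}

Two-cardinal indescribability and related notions of higher stationarity have since been developed in \cite{CodyWhite}, \cite{CLHZ} and \cite{SakaiTorres}, but we know of no proof of this theorem besides Cody's. We keep its plan, which comes from the one-cardinal case: in one direction we reflect the indescribability of a given $n$-club, and in the other we show that the points at which a true $\Pi^1_n$ sentence reflects form an $n$-club. The simplifications are as follows.

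In Section \ref{section_first_order}, we settle the case $n=0$ with one covering lemma and closure under Skolem functions. This replaces the elementary chain of \cite[Lemma 4.7]{Cody} and the appeal to Jech's clubs which prepares for it.\footnote{Numbered references to \cite{Cody} are to the arXiv version. There, the chain requires $|x|=\kappa_x$, and this is derived from the assertion that $\{z:|z|=z\cap\kappa\}$ is club. For $\lambda>\kappa$ that set is not closed in $P_\kappa\lambda$, as the sets $\omega\cup[\kappa,\kappa+\xi)$ for $\xi<\omega_1$ show. Our argument places no restriction on $|x|$.} The covering lemma is a form of a fact stated by Abe \cite[Lemma 1.3]{Abe}, and the device for making closure points weakly inaccessible is that of \cite[Lemma 4.5]{Cody}.

In Section \ref{section_n_clubs}, we treat $n\geq1$. For the forward direction, Cody takes from \cite{Abe} a universal formula and a sentence expressing inaccessibility, and uses a formula which speaks about satisfaction in the structures $V_{\kappa_x}(\kappa_x,x)$. We use instead the fact that the predicates in Definition \ref{definition_indescribable} are arbitrary. One predicate absorbs the first-order part of any given sentence, so that only a single sentence with an atomic matrix has to be considered. Another predicate simply lists the small models of that sentence. The first step adapts the classical normal forms of Skolem and Kleene \cite{Kleene}, and does the job that universal formulas have done in this subject since L\'evy \cite{Levy}. For the converse, the familiar device of reflecting a conjunction replaces both the induction on $n$ and the lemma that $n$-clubs are $(n+1)$-clubs \cite[Lemma 5.2]{Cody}. In particular, the proof for $n\geq1$ does not depend on the case $n=0$.

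Everything we need about the hierarchy is proved below, and no result of the cited papers is assumed.

\section{Preliminaries on the two-cardinal hierarchy}\label{section_preliminaries}

From now on, $\kappa$ is a regular uncountable cardinal and $A\supseteq\kappa$ is a set of ordinals. For $x\subseteq A$, including $x=A$, we abbreviate
\[P_x=P_{\kappa_x}x\qquad\text{and}\qquad M_x=V_{\kappa_x}(\kappa_x,x).\]
Thus $P_A=P_\kappa A$ and $M_A=V_\kappa(\kappa,A)$. Call $x$ \emph{good} if $x\cap\kappa$ is an uncountable cardinal.

Since $V_\alpha(\delta,x)$ increases with each of $\alpha$, $\delta$ and $x$, we have $M_y\subseteq M_x$ whenever $y\subseteq x$. By regularity, $M_A$ contains all of its subsets of size less than $\kappa$. If $\kappa$ is inaccessible, then induction on the levels gives $|M_y|<\kappa$ for $y\in P_A$.

\begin{lemma}\label{lemma_basic}
Let $x\subseteq A$. Statement (1) holds if $x\cap\kappa$ is a cardinal, and all three statements hold if $x$ is good.
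\begin{enumerate}
\item $M_x\cap\ORD=x$.
\item $M_x\cap P_A=P_x$.
\item A finite set belongs to $M_x$ if and only if it is a subset of $M_x$, and the formula $c=\{a,b\}$ is absolute for $(M_x,\in)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x\cap\kappa=\kappa_x$, each member of $M_x$ is either a subset of $M_x$ of size less than $\kappa_x$ or an ordinal in $x\setminus\kappa$. An ordinal of the first kind is below $\kappa_x$ and so lies in $x$, which gives (1). A member of size less than $\kappa$ is of the first kind. This gives $M_x\cap P_A\subseteq P_x$, by (1), and shows that finite members of $M_x$ are subsets of $M_x$. The converses hold because $\kappa_x$ is an infinite cardinal. Finally, if $c$ is of the first kind then $M_x$ contains all of its elements, and if $c$ is of the second kind then $M_x$ contains infinitely many of them. Either way $M_x$ evaluates $c=\{a,b\}$ correctly.
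\end{proof}

By (3), the structures $M_x$ for good $x$ are closed under forming and decomposing tuples, and define these operations uniformly. So we may allow predicates and second-order variables of any finite arity. We also allow function variables, as abbreviations for their graphs. A \emph{sentence} will mean a second-order sentence whose finitely many predicates are relations on $M_A$, definable or not, and $M_x\models\varphi$ means that $\varphi$ holds when these relations are restricted to $M_x$.

\begin{definition}\label{definition_at}
Let $x$ be good. A set $S\subseteq P_A$ is \emph{$\Pi^1_n$-indescribable at $x$} if each $\Pi^1_n$ sentence true in $M_x$ is true in $M_y$ for some good $y\in S\cap P_x$.
\end{definition}

When $\kappa_x$ is regular, this says precisely that $S\cap P_x$ is $\Pi^1_n$-indescribable in $P_{\kappa_x}x$. Indeed, $y\cap\kappa_x=y\cap\kappa$ for $y\subseteq x$, so both definitions concern the same structures $M_y$. Moreover, by Lemma \ref{lemma_basic}(1), the point provided by Definition \ref{definition_indescribable} will be good if we add the conjunct ``the predicate $\{\omega\}$ is nonempty''.

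\begin{remark}\label{remark_sigma}
If $S$ is $\Pi^1_{n-1}$-indescribable at $x$, then each $\Sigma^1_n$ sentence true in $M_x$ is also true in $M_y$ for some good $y\in S\cap P_x$. As usual, one treats witnesses for the leading existential quantifiers as predicates.
\end{remark}

\begin{lemma}\label{lemma_inaccessible}
If $x$ is good and some set is $\Pi^1_0$-indescribable at $x$, then $\kappa_x$ is inaccessible.
\end{lemma}

\begin{proof}
If $\kappa_x$ is singular or is not a strong limit, there are $\mu<\kappa_x$ and a function $g:P(\mu)\to\kappa_x$ with unbounded range. Reflect ``$\{\mu\}$ is nonempty and $g$ has a value at each member of $P(\mu)$'' to a good $y\in P_x$. Then $\mu<\kappa_y$, so $P(\mu)\subseteq M_y$, and hence $\ran(g)\subseteq M_y\cap\kappa=\kappa_y$. This is impossible, since $\kappa_y\leq|y|<\kappa_x$.
\end{proof}

\section{First-order indescribability and $0$-clubs}\label{section_first_order}

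\begin{lemma}\label{lemma_cover}
Suppose $x$ is good and $\kappa_x$ is weakly inaccessible. If $u\subseteq M_x$ and $|u|<\kappa_x$, then $u\subseteq M_z$ for some $z\in P_x$.
\end{lemma}

\begin{proof}
Let $U=\bigcup_{z\in P_x}M_z$. Since $\kappa_x$ is regular, each $u\subseteq U$ of size less than $\kappa_x$ is contained in a single $M_z$ with $z\in P_x$. So it suffices to show $M_x\subseteq U$. For such $u$ and $z$, put $w=z\cup\max(\omega,|u|,\kappa_z)^+$. Then $w\in P_x$ and $|u|,\kappa_z<\kappa_w$, so
\[u\in V_{\kappa_z+1}(\kappa_w,w)\subseteq M_w\subseteq U.\]
Thus $P_{\kappa_x}U\subseteq U$. As $x\subseteq U$, every level $V_\alpha(\kappa_x,x)$ is contained in $U$.
\end{proof}

\begin{theorem}\label{theorem_zero}
Suppose $\kappa$ is inaccessible. A set $S\subseteq P_\kappa A$ is $\Pi^1_0$-indescribable if and only if it meets every $0$-club.
\end{theorem}

\begin{proof}
Suppose $S$ is $\Pi^1_0$-indescribable and $f:P_A\to P_A$. Reflect ``$f$ has a value at each member of $P_A$'' to a good $x\in S$. By Lemma \ref{lemma_basic}(2), $x\in C_f$.

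Conversely, suppose $S$ meets every $0$-club, and let $\varphi$ be a first-order sentence true in $M_A$. Fix Skolem functions for $M_A$ in the language of $\varphi$. For $z\in P_A$, let $H_z$ be the Skolem hull of $M_z$, and let $\mu_z$ be the least uncountable cardinal above $\sup(z\cap\kappa)$. Both have size less than $\kappa$, so by Lemma \ref{lemma_cover}, applied to $A$, we can choose $f(z)\in P_A$ with
\[H_z\subseteq M_{f(z)}\qquad\text{and}\qquad\mu_z\subseteq f(z).\]

Take $x\in S\cap C_f$. Then $\mu_z\subseteq x$ and $\mu_z<\kappa_x$ for every $z\in P_x$. Taking $z=\emptyset$ shows that $\kappa_x$ is uncountable. Taking $z=\{\alpha\}$ for $\alpha\in x\cap\kappa$ shows that $x\cap\kappa$ is a union of cardinals smaller than $\kappa_x$, so $x$ is good and $\kappa_x$ is a limit cardinal. Each $z\subseteq\kappa_x$ of size less than $\kappa_x$ is bounded by $\mu_z$, so $\kappa_x$ is regular.

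Now Lemma \ref{lemma_cover} applies to $x$. Any finite subset of $M_x$ is contained in some $M_z$ with $z\in P_x$, and $H_z\subseteq M_{f(z)}\subseteq M_x$. Hence $M_x$ is closed under the Skolem functions, and $M_x\models\varphi$.
\end{proof}

\section{A normal form and the $n$-club characterization}\label{section_n_clubs}

For $n\geq1$ and an $(n+2)$-ary relation symbol $T$, let $\Psi_n(T)$ be the $\Sigma^1_n$ formula
\[Q_1f_1\cdots Q_nf_n\ Q_{n+1}p\ Q_{n+2}a\ \ T(p,a,f_1(a),\ldots,f_n(a)).\]
Here the $f_i$ are unary function variables, $p$ and $a$ are first-order variables, and the quantifiers alternate, starting with $Q_1=\exists$.

\begin{lemma}\label{lemma_normal_form}
For every $\Sigma^1_n$ sentence $\varphi$ there is $T\subseteq M_A^{n+2}$ such that $M_x\models\varphi\leftrightarrow\Psi_n(T)$ for all good $x$.
\end{lemma}

\begin{proof}
We prove this together with the dual statement, in which $\varphi$ is $\Pi^1_n$ and $Q_1=\forall$. Negating $\varphi$ and complementing $T$ interchanges the two statements, so we may assume that the last block of second-order quantifiers in $\varphi$ is existential.

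Skolemize the first-order part of $\varphi$, adding the Skolem functions to the last block. Then merge the $i$th block into one function variable $f_i$ as follows. If its $j$th variable is a function $h$, replace $h(\vec v)$ by $f_i(\langle j,\vec v\rangle)$, and if it is a relation $X$, replace $X(\vec v)$ by $f_i(\langle j,\vec v\rangle)=0$. For good $x$, the set $M_x$ includes $\omega$ and is closed under pairing, so the functions $f_i:M_x\to M_x$ yield exactly the possible values of the block. Hence, in every such $M_x$, the sentence $\varphi$ is equivalent to
\[Q_1f_1\cdots Q_nf_n\ \forall\vec u\ \theta(\vec u),\]
where $\theta$ is quantifier-free and its terms are built from $\vec u$, natural numbers, pairing and the $f_i$.

Write $F(a)=\langle f_1(a),\ldots,f_n(a)\rangle$. Evaluating $\theta(\vec u)$ consults only finitely many values of $F$. Call a finite partial function $p$ from $M_A$ to $M_A^n$ \emph{bad} if, for some tuple $\vec u$ from $\dom(p)$, the evaluation of $\theta(\vec u)$ with $p$ in place of $F$ consults only points of $\dom(p)$ and returns ``false''. This notion does not depend on $x$. Define $T(p,a,\vec b)$ to mean
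\[\text{if $p$ is bad, then $a\in\dom(p)$ and $p(a)\neq\vec b$.}\]
Let $x$ be good and $F:M_x\to M_x^n$. By Lemma \ref{lemma_basic}(3), every finite $p\subseteq F$ lies in $M_x$, and every bad $p\in M_x$ has $\dom(p)\subseteq M_x$. Therefore
\begin{align*}
(M_x,F)\models\forall\vec u\ \theta(\vec u)&\iff\text{no bad $p$ is a subset of $F$}\\
&\iff(M_x,F)\models\forall p\,\exists a\ T(p,a,F(a)).
\end{align*}
Prefixing $Q_1f_1\cdots Q_nf_n$ gives the required equivalence.
\end{proof}

We can now prove the theorem stated in Section \ref{section_introduction}.

\begin{restated}
Let $\kappa$ be regular and uncountable, let $A\supseteq\kappa$ be a set of ordinals, and let $n<\omega$. If $P_\kappa A$ is $\Pi^1_n$-indescribable, then $\kappa$ is inaccessible, and a set $S\subseteq P_\kappa A$ is $\Pi^1_n$-indescribable if and only if it meets every $n$-club.
\end{restated}

\begin{proof}
Lemma \ref{lemma_inaccessible} with $x=A$ shows that $\kappa$ is inaccessible. The case $n=0$ is Theorem \ref{theorem_zero}, so let $n\geq1$.

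Suppose $S$ is $\Pi^1_n$-indescribable and $C$ is $n$-club. List the small models of $\Psi_n$ along $C$ by setting
\[B=\{(y,t): y\in C\text{ is good, }t\subseteq M_y^{n+2}\text{ and }M_y\models\Psi_n(t)\}.\]
Each such $t$ has size less than $\kappa$, so $B$ is a relation on $M_A$. Using $B$ and the relations ``$a\in M_y$'' and ``$\vec a\in t$'' as predicates, form the sentence
\begin{equation}\label{equation_reflect}
\forall T\,\Bigl(\Psi_n(T)\rightarrow\exists y\,\exists t\,\bigl[B(y,t)\land(\forall\vec a\in M_y^{n+2})(T(\vec a)\leftrightarrow\vec a\in t)\bigr]\Bigr).
\end{equation}
It is $\Pi^1_n$, since the hypothesis of the implication is $\Sigma^1_n$ and the conclusion is first-order. It is true in $M_A$: if $M_A\models\Psi_n(T)$, then Remark \ref{remark_sigma} gives a good $y\in C$ with $M_y\models\Psi_n(T)$, and we take $t=T\cap M_y^{n+2}$. So \eqref{equation_reflect} holds in $M_x$ for some good $x\in S$.

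We claim that $C$ is $\Pi^1_{n-1}$-indescribable at $x$. Let $\varphi$ be a $\Pi^1_{n-1}$ sentence true in $M_x$. Regard it as $\Sigma^1_n$ and take $T$ from Lemma \ref{lemma_normal_form}. Then $M_x\models\Psi_n(T)$, so \eqref{equation_reflect} provides witnesses $y,t\in M_x$. Here $y$ is a good member of $C$, and $y\in P_x$ by Lemma \ref{lemma_basic}(2). Hence $M_y\subseteq M_x$, and so $t=T\cap M_y^{n+2}$. By the definition of $B$ we have $M_y\models\Psi_n(T)$, that is, $M_y\models\varphi$. This proves the claim. Now $\kappa_x$ is inaccessible by Lemma \ref{lemma_inaccessible}, and as $C$ is $n$-club we conclude that $x\in S\cap C$.

Conversely, suppose $S$ meets every $n$-club, and let $\varphi$ be a $\Pi^1_n$ sentence true in $M_A$. We need $S$ to meet
\[D=\{y\in P_A: y\text{ is good and }M_y\models\varphi\},\]
so let us check that $D$ is $n$-club. If $\psi$ is a $\Pi^1_{n-1}$ sentence true in $M_A$, then the $\Pi^1_n$-indescribability of $P_A$ gives a good $y\in P_A$ with $M_y\models\varphi\land\psi$, and this $y$ is in $D$. Thus $D$ is $\Pi^1_{n-1}$-indescribable.

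For closure, let $x\in P_A$ be such that $\delta=\kappa_x$ is inaccessible and $D\cap P_x$ is $\Pi^1_{n-1}$-indescribable in $P_\delta x$. First we check that $x$ is good. For $y\in D\cap P_x$, the set $y\cap\kappa$ is a cardinal below $\delta$, so it equals $y\cap\delta$, and the structure which Definition \ref{definition_indescribable} attaches to $y$ in $P_\delta x$ is $M_y$. Given $\alpha\in x\cap\kappa$, reflecting ``$\{\alpha\}$ is nonempty'' therefore yields $y\in D\cap P_x$ with $\alpha\in y\cap\kappa\subseteq x\cap\kappa$. So $x\cap\kappa$ is a union of uncountable cardinals, and $x$ is good. If the $\Sigma^1_n$ sentence $\lnot\varphi$ held in $M_x$, then by Remark \ref{remark_sigma} it would hold in $M_y$ for some $y\in D$, which is absurd. Hence $x\in D$.
\end{proof}

\begin{remark}
In \cite[Definition 1.1]{Cody}, $1$-clubs are also defined with ``strongly stationary'', meaning ``meets every $0$-club'', in place of ``$\Pi^1_0$-indescribable''. The proof covers this wording too. By Theorem \ref{theorem_zero}, applied to $\kappa_x$ and $x$, the two notions agree in $P_x$ whenever $x$ is good and $\kappa_x$ is inaccessible. The only step at which $x$ is not yet known to be good is in the last paragraph above, where we need $y\in D\cap P_x$ with $\alpha\in y$. Strong stationarity provides such a $y$ by way of the constant function with value $\{\alpha\}$.
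\end{remark}

\end{document}
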